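\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\Delta}
\newcommand{\tB}{\tilde B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title[Compressible viscoelastic flows]
{A Short Proof of Global Existence for Compressible Viscoelastic
Flows in Critical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

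\begin{abstract}
A short proof is given of the theorem of Hu--Wang and Qian--Zhang on
global solutions near equilibrium for compressible viscoelastic flows
in critical Besov spaces. The two compatibility conditions on the data
provide a reference configuration in which the whole system is one
strongly damped wave equation. That equation is solved with a single
energy identity and the contraction principle. We recover the full
statement, with the smoothing of the velocity and the $L^1$-in-time
bounds on the density and the deformation gradient, in every dimension
$N\ge2$. Uniqueness follows as well. No commutator estimate and no
compactness argument is used.
\end{abstract}

\maketitle

\section{Introduction}

A compressible viscoelastic fluid with Hookean elastic energy, filling
$\R^N$ with $N\ge2$, is governed by the system
\begin{subequations}\label{sys}
\begin{align}
&\rho_t+\Dv(\rho u)=0,\label{mass}\\
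&(\rho u)_t+\Dv(\rho u\otimes u)-\mu\D u-(\lambda+\mu)\nabla\Dv u
+\nabla P(\rho)=\alpha\Dv(\rho FF^\top),\label{mom}\\
&F_t+u\cdot\nabla F=\nabla u\,F.\label{def}
\end{align}
\end{subequations}
The unknowns are the density $\rho$, the velocity $u$ and the
deformation gradient $F$, an $N\times N$ matrix. Our conventions are
$(\nabla u)_{ij}=\partial_ju_i$ and $(\Dv S)_i=\partial_jS_{ij}$, with
summation over repeated indices. The pressure $P$ is smooth near $1$,
and
\begin{equation}\label{coef}
\mu>0,\qquad \lambda+2\mu>0,\qquad \alpha>0,\qquad P'(1)>0.
\end{equation}
We prescribe data
\begin{equation}\label{data}
(\rho,u,F)|_{t=0}=(\rho_0,u_0,F_0)
\end{equation}
which are close to the equilibrium $(1,0,I)$ and satisfy the divergence
and curl conditions
\begin{align}
\Dv(\rho_0F_0^\top)&=0,\label{cdiv}\\
(F_0)_{lk}\,\partial_l(F_0)_{ij}&=(F_0)_{lj}\,\partial_l(F_0)_{ik}.
\label{ccurl}
\end{align}

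Replacing $(\rho,u,F)$ by $(\rho,\ell u,F)(\ell^2t,\ell x)$ only
multiplies $P$ and $\alpha$ by $\ell^2$. The critical regularity is
therefore $\dot B^{N/2}_{2,1}$ for $\rho-1$ and $F-I$, and
$\dot B^{N/2-1}_{2,1}$ for $u$. Global existence for small data at this
level was proved by Hu and Wang \cite{HW} and, independently, by Qian
and Zhang \cite{QZ}, following Danchin's work \cite{D00} on the
compressible Navier--Stokes equations. Pan and Xu \cite{PX} later gave
an energy proof based on two effective velocities, which also covers
critical $L^p$ spaces. Pan, Xu and Zhu \cite{PXZ} obtained global
solutions for the stress $\alpha FF^\top/\det F$ without
\eqref{cdiv}--\eqref{ccurl}, with time integrability for a combination
of $\rho$ and $F$ only. Our purpose is a simpler proof of the main
theorem of \cite{HW}, which is contained in Theorem \ref{main} below.

The proofs just mentioned estimate the Eulerian unknowns, and they face
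two difficulties. First, the damping of $\rho$ and $F$ has to be
extracted from a large coupled system, by means of auxiliary unknowns or
of the nonlinear identities \eqref{cdiv}--\eqref{ccurl} propagated in
time. Second, the terms $u\cdot\nabla\rho$ and $u\cdot\nabla F$ lose a
derivative. This calls for commutator estimates, and the a priori bounds
must then be supplemented by a separate construction of the solution.

We avoid both difficulties by using \eqref{cdiv}--\eqref{ccurl} once,
at $t=0$. They say that the initial state is a deformation $X_0$ of an
undeformed body of density one. If particles are labelled by their
position in that body, and not by their position at time zero, then
$\rho$, $u$ and $F$ are explicit functions of the first derivatives of
the motion $X(t,y)=y+\eta(t,y)$, and \eqref{sys} reduces to
\begin{equation}\label{wave}
\eta_{tt}+\cA\eta_t+\cK\eta
=\Dv\big(Q(\nabla\eta)+R(\nabla\eta)\nabla\eta_t\big).
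\end{equation}
Here $\cA$ and $\cK$ are Lam\'e operators with constant coefficients,
$Q$ vanishes to second order at $0$, and $R(0)=0$. One energy identity,
the same at all frequencies and with no parameter to adjust, controls
the left-hand side. The right-hand side is estimated in the algebra
$\dot B^{N/2}_{2,1}$, and the contraction principle applies directly on
$[0,\infty)$. The only additional work is a lemma on changes of
variables, which we prove in full. From the theory of Besov spaces we
quote only the textbook facts recalled at the beginning of Section 2.

The ingredients have a history. Material coordinates are classical in
elasticity, and they were applied to \eqref{sys}, for more regular data,
by Fu, Huang and Jiang \cite{FHJ}. The fact that $F^{-1}$ is a gradient
is used by Sideris and Thomases \cite{ST} and, for \eqref{sys}, by
Ishigaki \cite{I}. For small solutions of strongly damped elastic wave
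equations in Sobolev spaces, see Kagei and Takeda \cite{KT} and their
references. The idea that Lagrangian coordinates make the contraction
principle available in critical spaces is due to Danchin and Mucha
\cite{DM}. It was carried over to the compressible Navier--Stokes
equations by Danchin \cite{D14}, locally in time, and by Danchin and
Tolksdorf \cite{DT}, globally in bounded domains. These three papers are
the closest to ours in method. In particular, Lemma \ref{change} is a
variant of the composition results of \cite{DM,D14}; see also
\cite{GYZ} for the continuity of the Lagrangian transformation. Our
energy is modelled on the one in \cite{D00}, and the quantity
$\eta_t+\cA\eta$ in it is essentially the one used by Pego \cite{Pe} in
one dimension. What we add is the observation that, in the reference
configuration, these tools give the whole global theorem in a few pages.

Section 2 contains the function spaces and the lemma on changes of
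variables. In Section 3 we derive \eqref{wave} and state the theorem.
The linear problem is treated in Section 4 and the theorem is proved in
Section 5. The appendix (Section 6) constructs $X_0$ from the curl and
divergence conditions.

\section{Basic Facts on Besov Spaces}

From now on
\[
s=\frac N2\ge1,\qquad \R^+=[0,\infty).
\]
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on
$N,\mu,\lambda,\alpha,P$ and on the indices and fixed smooth functions
involved, and $a\approx b$ if $a\lesssim b\lesssim a$. The norm and the
inner product of $L^2(\R^N)$ are $\|\cdot\|_2$ and $(\cdot|\cdot)$, and
$C_0$ is the space of continuous functions vanishing at infinity. The
same symbol denotes a space of scalars, of vectors or of matrices.

Let $\D_q=\psi(2^{-q}D)$, $q\in\mathbb Z$, be the homogeneous
Littlewood--Paley blocks, with $\psi$ supported in an annulus
$\mathcal C$. Every $f\in L^2+C_0$ satisfies $f=\sum_q\D_qf$ in
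$L^2+C_0$.

\begin{Definition}
For $\sigma,\tau\ge0$, the space $\tB^{\sigma,\tau}$ consists of the
functions $f\in L^2+C_0$ with
\[
\|f\|_{\tB^{\sigma,\tau}}=\sum_{q\le0}2^{q\sigma}\|\D_qf\|_2
+\sum_{q>0}2^{q\tau}\|\D_qf\|_2<\infty,
\]
and $B^\sigma=\tB^{\sigma,\sigma}$. We also set
\begin{align*}
\fE&=C_b(\R^+;\tB^{s-1,s})\cap L^1(\R^+;\tB^{s+1,s}),\\
\fU&=C_b(\R^+;B^{s-1})\cap L^1(\R^+;B^{s+1}),
\end{align*}
each with the sum of its two norms.
\end{Definition}

For $\sigma\le s$ the spaces $\tB^{\sigma,\tau}$ are the usual hybrid
Besov spaces, and $B^\sigma=\dot B^\sigma_{2,1}$. They are complete, and
they embed continuously in $L^2+C_0$ by Bernstein's inequality. The
spaces $\fE$ and $\fU$ are then complete by Fatou's lemma. Note that
$\tB^{s-1,s}=B^{s-1}\cap B^s$, and that the norm of $\tB^{s+1,s}$ is at
most that of $B^s$ and at most that of $B^{s+1}$. By the Cauchy--Schwarz
inequality, $\|f\|_{B^s}^2$ is bounded by
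$\|f\|_{\tB^{s-1,s}}\|f\|_{\tB^{s+1,s}}$ and by
$\|f\|_{B^{s-1}}\|f\|_{B^{s+1}}$. Hence
\begin{equation}\label{interp}
\|f\|_{L^\infty(B^s)}\le\|f\|_{\fE},\qquad
\|f\|_{L^2(B^s)}\le\|f\|_{\fE},\qquad
\|f\|_{L^2(B^s)}\le\|f\|_{\fU}.
\end{equation}

The following properties are standard; see \cite[Chapter 2]{BCD}.

\begin{Proposition}\label{basic}
Let $0\le\sigma\le s$.
\begin{itemize}
\item[(i)] $B^s\hookrightarrow C_0$,
$\|\nabla f\|_{B^\sigma}\approx\|f\|_{B^{\sigma+1}}$, and
$\nabla\D^{-1}$ is bounded from $B^0$ to $B^1$.
\item[(ii)] $\|fg\|_{B^\sigma}\lesssim\|f\|_{B^s}\|g\|_{B^\sigma}$.
\item[(iii)] If $\Psi$ is smooth near $0$ and $\Psi(0)=0$, then
$\|\Psi(f)\|_{B^s}\lesssim\|f\|_{B^s}$ for all $f$ small enough in
$B^s$.
\end{itemize}
\end{Proposition}

We shall apply (iii) to functions of a matrix $G$. All of them, and
their derivatives, are finite sums of polynomials in $G$ times smooth
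functions of $\det(I+G)$, so by (ii) the scalar case of (iii) suffices.

If $\Psi$ is smooth near $0$ and $f,g$ are small in $B^s$, then (ii) and
(iii) give, for $0\le\sigma\le s$,
\begin{align}
\|\Psi(f)h\|_{B^\sigma}&\lesssim\|h\|_{B^\sigma},\label{mult}\\
\|\Psi(f)-\Psi(g)-\Psi'(0)(f-g)\|_{B^\sigma}
&\lesssim\big(\|f\|_{B^s}+\|g\|_{B^s}\big)\|f-g\|_{B^\sigma}.
\label{taylor}
\end{align}
For \eqref{taylor}, write the function on the left as
$\int_0^1[\Psi'(g+\theta(f-g))-\Psi'(0)](f-g)\,d\theta$. In particular
$f\mapsto\Psi(f)-\Psi(0)$ is Lipschitz near the origin of $B^s$.

\begin{Definition}
A map $\Phi\in C^1(\R^N;\R^N)$ is \emph{admissible} if
$\nabla\Phi-I\in B^s$ and $\|\nabla\Phi-I\|_{B^s}\le\delta$. For such a
map we write
\[
M=\nabla\Phi,\qquad J=\det M,\qquad Tf=T_\Phi f=f\circ\Phi^{-1}.
\]
\end{Definition}

The constant $\delta>0$ is fixed so small that $|M-I|\le\frac12$
everywhere in operator norm, and that \eqref{mult}--\eqref{taylor} apply
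to $M^{\pm1}$ and $J^{\pm1}$ as functions of $M-I$. Then
$\Phi-\mathrm{id}$ is a contraction, so $\Phi$ is a $C^1$ diffeomorphism
of $\R^N$, its inverse is $2$-Lipschitz, and $J\approx1$. Thus $T$ is
well defined, and it is bounded on $L^2$ and on $C_0$. It obeys the
chain rule and the Piola identity:
\begin{align}
\nabla Tf&=T(\nabla f\,M^{-1})&&\text{if }f\in H^1_{\rm loc},
\label{chain}\\
\Dv T(J^{-1}Mg)&=T(J^{-1}\Dv g)&&\text{if }g,\ \Dv g\in L^1_{\rm loc}.
\label{piola}
\end{align}
To check \eqref{piola}, test it against $\varphi\in C_c^\infty$ and
substitute $x=\Phi(y)$. Both sides become
$-\int g\cdot\nabla(\varphi\circ\Phi)\,dy$.

\begin{Lemma}\label{change}
The following bounds are uniform over admissible maps.
\begin{itemize}
\item[(a)] $T_\Phi$ is bounded on $B^\sigma$ for $0\le\sigma\le s+1$.
\item[(b)] Let $\Phi(t)$ be admissible for every $t\ge0$. Assume that
$\Phi(t,y)$ is continuous in $t$ for every $y$, and that
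$\nabla\Phi-I\in C(\R^+;B^s)$. Then
$f\mapsto\big(T_{\Phi(t)}f(t)\big)_{t\ge0}$ is bounded on $\fE$ and on
$\fU$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Suppose that, for some $\tau>0$ and all $p,q\in\mathbb Z$,
\begin{equation}\label{block}
\|\D_pT\D_qf\|_2\lesssim\min\{1,2^{(q-p)\tau}\}\|\D_qf\|_2 .
\end{equation}
Summing first in $p$, we obtain
\begin{equation}\label{double}
\|Tf\|_{B^\sigma}\le\sum_{p,q}2^{p\sigma}\|\D_pT\D_qf\|_2
\lesssim\|f\|_{B^\sigma}\qquad\text{for }0<\sigma<\tau.
\end{equation}
Since $\|Tg\|_2\lesssim\|g\|_2$ and
$\|\nabla Tg\|_2\lesssim\|\nabla g\|_2$, inequality \eqref{block} holds
with $\tau=1$, so $T$ is bounded on $B^{1/2}$. Likewise \eqref{block}
holds whenever $T$ is bounded on $B^\tau$, so boundedness passes from
any index to all smaller positive ones. It also passes from
$\sigma\in(0,s]$ to $\sigma+1$, because \eqref{chain} and \eqref{mult}
give
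\[
\|Tf\|_{B^{\sigma+1}}\approx\|T(\nabla f\,M^{-1})\|_{B^\sigma}
\lesssim\|\nabla f\|_{B^\sigma}\approx\|f\|_{B^{\sigma+1}}.
\]
Starting from $\frac12$, we thus reach an index larger than $s$, then
$s$, then $s+1$, and finally all of $(0,s+1]$. For $\sigma=0$, which is
needed when $N=2$, we use \eqref{piola} in the form
\begin{equation}\label{zero}
Tf=\Dv T(J^{-1}Mg),\qquad g=\nabla\D^{-1}(Jf).
\end{equation}
The case $\sigma=1$ and \eqref{mult} yield
$\|Tf\|_{B^0}\lesssim\|g\|_{B^1}\lesssim\|Jf\|_{B^0}
\lesssim\|f\|_{B^0}$.

(b) With $f^\ell=\sum_{q\le0}\D_qf$, part (a) gives
\[
\|Tf\|_{\tB^{s+1,s}}\le\|Tf^\ell\|_{B^{s+1}}+\|T(f-f^\ell)\|_{B^s}
\lesssim\|f\|_{\tB^{s+1,s}}.
\]
The other norms are covered by (a), so only continuity in time remains.
Put $T_t=T_{\Phi(t)}$. If $x=\Phi(t,y)$, then
$|\Phi(t')^{-1}(x)-y|\le2|\Phi(t',y)-\Phi(t,y)|$, so
$\Phi(t)^{-1}(x)$ is continuous in $t$. Hence $t\mapsto T_tg$ is
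continuous in $L^2$ for $g\in C_c$, and by density for all $g\in L^2$.
For fixed $f\in B^\sigma$ with $0<\sigma\le s$, it follows that
\[
\sum_{p,q}2^{p\sigma}\|\D_p(T_{t'}-T_t)\D_qf\|_2\to0
\qquad\text{as }t'\to t,
\]
by dominated convergence and \eqref{block} with $\tau=s+1$. As the $T_t$
are uniformly bounded, $T_tf(t)$ is continuous in $B^\sigma$ whenever
$f(t)$ is. The case $\sigma=0$ reduces to $\sigma=1$ by \eqref{zero},
since $M-I$ and $J^{\pm1}-1$ are continuous in $B^s$.
\end{proof}

\section{Reformulation and Main Result}

For small data satisfying \eqref{cdiv}--\eqref{ccurl}, Lemmas \ref{curl}
and \ref{div} in the appendix provide an admissible map $Y_0$ whose
inverse $X_0$ satisfies
\begin{equation}\label{ref}
\nabla X_0=F_0\circ X_0,\qquad\text{and they show that}\qquad
\rho_0\det F_0=1.
\end{equation}
We look for admissible maps $X(t)$ with $X(0)=X_0$. Set
\[
v=X_t,\qquad M=\nabla X=I+G,\qquad J=\det M,\qquad T=T_{X(t)},
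\]
and define the Eulerian unknowns by
\begin{equation}\label{euler}
\rho=T(J^{-1}),\qquad u=Tv,\qquad F=TM.
\end{equation}
Equation \eqref{mom} reads
$(\rho u)_t+\Dv(\rho u\otimes u)=\Dv S$, where
\[
S=\mu\nabla u+(\lambda+\mu)(\Dv u)I-(P(\rho)-P(1))I
+\alpha\rho FF^\top .
\]
By \eqref{chain} we have $S=T\big(J^{-1}\Sigma(G,\nabla v)M^\top\big)$
with
\begin{align*}
\Sigma(G,H)=\alpha M+J\Big[&\mu HM^{-1}+(\lambda+\mu)\tr(HM^{-1})I\\
&-\big(P(J^{-1})-P(1)\big)I\Big]M^{-\top}.
\end{align*}
Applying \eqref{piola} to each row of $\Sigma$, we find
\begin{equation}\label{stress}
\Dv S=\rho\,T\big(\Dv\Sigma(G,\nabla v)\big).
\end{equation}
The equation to be solved is therefore $v_t=\Dv\Sigma(G,\nabla v)$. We
check in Section \ref{back} that it implies all of \eqref{sys}.

The function $\Sigma$ is smooth in $G$ near $0$ and affine in $H$. Since
$J^{-1}=1-\tr G+O(|G|^2)$, we can write
\[
\Sigma(G,H)=\alpha I+\cL(G,H)+Q(G)+R(G)H,
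\]
where
\[
\cL(G,H)=\alpha G+P'(1)(\tr G)I+\mu H+(\lambda+\mu)(\tr H)I,
\]
$R(G)$ is a linear map on matrices, and $Q$, $R$ are smooth near $0$
with
\begin{equation}\label{QR}
Q(0)=0,\qquad Q'(0)=0,\qquad R(0)=0.
\end{equation}
Their exact form plays no role. We arrive at the first-order version of
\eqref{wave}:
\begin{equation}\label{lag}
\begin{cases}
G_t=\nabla v,\\
v_t-\Dv\cL(G,\nabla v)=\Dv\big(Q(G)+R(G)\nabla v\big),\\
(G,v)|_{t=0}=(G_0,v_0):=(F_0-I,u_0)\circ X_0.
\end{cases}
\end{equation}

The solution space of \cite{HW} is, in our notation, the following.

\begin{Definition}
$\fB^{N/2}=\fE\times\fU\times\fE$, with the norm
\[
\|(a,u,E)\|_{\fB^{N/2}}=\|a\|_{\fE}+\|u\|_{\fU}+\|E\|_{\fE}.
\]
\end{Definition}

\begin{Theorem}\label{main}
Let $N\ge2$ and assume \eqref{coef}. There are constants
$\gamma,\Gamma>0$ with the following property. Suppose that
$\rho_0-1$ and $F_0-I$ belong to $\tB^{\frac N2-1,\frac N2}$, that
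$u_0\in B^{\frac N2-1}$, that \eqref{cdiv} and \eqref{ccurl} hold, and
that
\[
\varepsilon:=\|\rho_0-1\|_{\tB^{\frac N2-1,\frac N2}}
+\|u_0\|_{B^{\frac N2-1}}
+\|F_0-I\|_{\tB^{\frac N2-1,\frac N2}}\le\gamma.
\]
Then \eqref{sys}, \eqref{data} has a global solution with
$(\rho-1,u,F-I)\in\fB^{N/2}$ and
\begin{equation}\label{bound}
\|(\rho-1,u,F-I)\|_{\fB^{N/2}}\le\Gamma\varepsilon.
\end{equation}
It is the only solution in this class.
\end{Theorem}

\begin{Remark}
Existence and \eqref{bound} make up Theorem 3.1 of \cite{HW}. There
$N=2,3$, the pressure is convex, and $2\mu+N\lambda>0$, which together
with $\mu>0$ implies $\lambda+2\mu>0$. As in \cite{HW}, smoothness of
$P$ serves only to apply the composition estimate to functions built
from $P$ and $P'$. Uniqueness is stated in \cite{HW} in a remark, with a
reference to \cite{QZ}. We prove it in Section \ref{uniq}, on which
nothing else depends.
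\end{Remark}

\section{Estimates for a Linear Problem}

This section deals with the constant coefficient system
\begin{equation}\label{lin}
G_t=\nabla v,\qquad v_t-\Dv\cL(G,\nabla v)=f,\qquad
(G,v)|_{t=0}=(G_0,v_0).
\end{equation}

\begin{Proposition}\label{linear}
Let $G_0\in\tB^{s-1,s}$ be the gradient of a Lipschitz map $\eta^0$, and
let $v_0\in B^{s-1}$ and $f\in L^1(\R^+;B^{s-1})$. Then \eqref{lin} has
a unique solution $(G,v)\in\fE\times\fU$, and
\[
\|G\|_{\fE}+\|v\|_{\fU}\lesssim
\|G_0\|_{\tB^{s-1,s}}+\|v_0\|_{B^{s-1}}+\|f\|_{L^1(B^{s-1})}.
\]
\end{Proposition}

\begin{proof}
We have $\Dv\cL(\nabla\eta,\nabla w)=-\cK\eta-\cA w$, where
\[
\cA=-\mu\D-(\lambda+\mu)\nabla\Dv,\qquad
\cK=-\alpha\D-P'(1)\nabla\Dv.
\]
The symbols of $\cA$ and $\cK$ are symmetric matrices. They act on
$\xi^\perp$ as $\mu|\xi|^2$ and $\alpha|\xi|^2$, and on $\R\xi$ as
$(\lambda+2\mu)|\xi|^2$ and $(\alpha+P'(1))|\xi|^2$. Fix $q$, put
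$r=2^q$, and let $L^2_q$ be the space of $L^2$ vector fields with
spectrum in $r\,\mathcal C$. By \eqref{coef} and Plancherel's theorem,
all $g\in L^2_q$ satisfy
\begin{equation}\label{ell}
(\cA g|g)\approx(\cK g|g)\approx r^2\|g\|_2^2,\qquad
\|\cA g\|_2^2\approx\|\cK g\|_2^2\approx(\cA g|\cK g)
\approx r^4\|g\|_2^2.
\end{equation}
Note that $\D_q\eta^0=\D^{-1}\Dv\D_qG_0$ lies in $L^2_q$. Let
$\eta=\eta_q$ solve the linear ordinary differential equation in $L^2_q$
\begin{equation}\label{ode}
\eta''+\cA\eta'+\cK\eta=\D_qf,\qquad
(\eta,\eta')(0)=(\D_q\eta^0,\D_qv_0),
\end{equation}
and set
\[
w=\eta',\qquad \kappa=\min\{r^2,1\},\qquad
m_q=\|\D_qv_0\|_2+(1+r)\|\D_qG_0\|_2+\|\D_qf\|_{L^1(L^2)}.
\]

\medskip
{\bf First Step: Damping.}\quad
Define $e\ge0$ by
\[
e^2=\|w\|_2^2+\|w+\cA\eta\|_2^2+2(\cK\eta|\eta).
\]
By \eqref{ell}, $e\approx\|w\|_2+(1+r)\|\nabla\eta\|_2$. We
differentiate $e^2$, using $w'=\D_qf-\cA w-\cK\eta$ and
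$(w+\cA\eta)'=\D_qf-\cK\eta$. The terms $(\cK\eta|w)$ cancel, and we are
left with
\begin{equation}\label{energy}
\frac12\frac{d}{dt}e^2+(\cA w|w)+(\cA\eta|\cK\eta)
=(\D_qf\,|\,2w+\cA\eta).
\end{equation}
The two dissipative terms add up to a quantity comparable to
$r^2(\|w\|_2^2+\|\nabla\eta\|_2^2)\gtrsim\kappa e^2$, and the right-hand
side is at most $2e\|\D_qf\|_2$. We divide by $(e^2+\theta^2)^{1/2}$,
integrate in time and let $\theta\to0$. This gives
\begin{equation}\label{damp}
\sup_{t\ge0}e(t)+\kappa\int_0^\infty e\,dt\lesssim m_q.
\end{equation}

\medskip
{\bf Second Step: Smoothing.}\quad
We claim that
\begin{equation}\label{smooth}
r^2\int_0^\infty\|w\|_2\,dt\lesssim m_q.
\end{equation}
For $r\le1$ this is contained in \eqref{damp}. For $r>1$ we have
$\kappa=1$ and $\|\cK\eta\|_2\lesssim e$, so
$\|\cK\eta\|_{L^1(L^2)}\lesssim m_q$. Since $\exp(-t\cA)$ has norm at
most $\exp(-cr^2t)$ on $L^2_q$, with $c>0$ independent of $q$, Duhamel's
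formula for $w'+\cA w=\D_qf-\cK\eta$ gives \eqref{smooth}.

\medskip
{\bf Third Step: Summation.}\quad
For functions with spectrum in $r\,\mathcal C$, the norms of
$\tB^{s-1,s}$ and $\tB^{s+1,s}$ are comparable to
$r^{s-1}(1+r)\|\cdot\|_2$ and $\kappa r^{s-1}(1+r)\|\cdot\|_2$.
Therefore \eqref{damp} and \eqref{smooth} say that
\[
\|\nabla\eta_q\|_{\fE}+\|\eta_q'\|_{\fU}\lesssim2^{q(s-1)}m_q.
\]
Hence $(G,v)=\sum_q(\nabla\eta_q,\eta_q')$ converges absolutely in
$\fE\times\fU$. The sum solves \eqref{lin} and satisfies the stated
bound. Finally, if $(G,v)$ solves \eqref{lin} with zero data and $f=0$,
then $\int_0^t\D_qv$ solves \eqref{ode} with zero data and zero source.
So $v=0$ and $G=0$.
\end{proof}

\section{Global Existence}

We now prove Theorem \ref{main}. The constant $\gamma$ will be decreased
finitely many times.

\subsection{Solution in the reference configuration}

By \eqref{ref}, $G_0$ is the gradient of the Lipschitz map
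$X_0-\mathrm{id}$. Since $(G_0,v_0)=T_{Y_0}(F_0-I,u_0)$, Lemma
\ref{change}(a) gives
\[
\|G_0\|_{\tB^{s-1,s}}+\|v_0\|_{B^{s-1}}\lesssim\varepsilon.
\]
For $z=(G,v)$ write $\|z\|=\|G\|_{\fE}+\|v\|_{\fU}$ and
$\cN(z)=Q(G)+R(G)\nabla v$. If $\|z_1\|$ and $\|z_2\|$ are small, then
\eqref{QR}, \eqref{taylor} and Proposition \ref{basic} give, at almost
every time,
\begin{align*}
\|\cN(z_1)-\cN(z_2)\|_{B^s}\lesssim{}&
\big(\|G_1\|_{B^s}+\|G_2\|_{B^s}+\|v_1\|_{B^{s+1}}\big)
\|G_1-G_2\|_{B^s}\\
&+\|G_2\|_{B^s}\|v_1-v_2\|_{B^{s+1}}.
\end{align*}
By \eqref{interp}, the time integral of the right-hand side is
$\lesssim(\|z_1\|+\|z_2\|)\|z_1-z_2\|$. Let $\Theta(z)$ be the solution
of \eqref{lin} with $f=\Dv\cN(z)$. Proposition \ref{linear} provides a
constant $K$ such that
\begin{equation}\label{contr}
\|\Theta(0)\|\le K\varepsilon,\qquad
\|\Theta(z_1)-\Theta(z_2)\|\le K\big(\|z_1\|+\|z_2\|\big)\|z_1-z_2\|.
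\end{equation}
For small $\gamma$, and in particular $8K^2\gamma\le1$, the map $\Theta$
is $\frac12$-Lipschitz on the ball $\|z\|\le2K\varepsilon$ and sends
this ball into itself. Its fixed point is a global solution $(G,v)$ of
\eqref{lag}, with
\begin{equation}\label{small}
\|G\|_{\fE}+\|v\|_{\fU}\le2K\varepsilon.
\end{equation}

\subsection{Return to Eulerian coordinates}\label{back}

By \eqref{interp}, $v\in L^2(\R^+;C_0)$. We may therefore define
\[
X(t,y)=X_0(y)+\int_0^tv(t',y)\,dt'.
\]
The first equation of \eqref{lag} gives $\nabla X=I+G$. By
\eqref{small}, the family $X(t)$ satisfies the hypotheses of Lemma
\ref{change}(b) if $\gamma$ is small. Define $(\rho,u,F)$ by
\eqref{euler}. In view of \eqref{ref}, its initial value is
$(\rho_0,u_0,F_0)$.

\medskip
{\bf The estimate.}\quad
Let $b=J^{-1}-1+\tr G$. Inequality \eqref{taylor}, with
$\Psi(G)=1/\det(I+G)$ and $\sigma=s-1,s$, shows that $b$ is continuous
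in time with values in $\tB^{s-1,s}$, and that
\[
\|b\|_{\tB^{s-1,s}}\lesssim\|G\|_{B^s}\|G\|_{\tB^{s-1,s}},\qquad
\|b\|_{\tB^{s+1,s}}\le\|b\|_{B^s}\lesssim\|G\|_{B^s}^2.
\]
Thus $\|b\|_{\fE}\lesssim\|G\|_{\fE}^2$ by \eqref{interp}, and so
$\|J^{-1}-1\|_{\fE}\lesssim\varepsilon$. Since
\[
(\rho-1,u,F-I)=T(J^{-1}-1,v,G),
\]
Lemma \ref{change}(b) and \eqref{small} show that this triple lies in
$\fB^{N/2}$ and satisfies \eqref{bound}.

\medskip
{\bf The equations.}\quad
Let $a\in W^{1,1}_{\rm loc}(\R^+;L^1_{\rm loc})$ and
$\varphi\in C_c^\infty((0,\infty)\times\R^N)$. The function
$\varphi(t,X(t,y))$ has compact support and is absolutely continuous in
$t$. Its time derivative is $(\varphi_t+u\cdot\nabla\varphi)(t,X)$,
which lies in $L^1(\R^+;L^\infty)$. The substitution $x=X(t,y)$ turns
$\rho\,dx$ into $dy$, so
\begin{align*}
\iint\rho\,(Ta)(\varphi_t+u\cdot\nabla\varphi)\,dx\,dt
&=\iint a\,\partial_t\big[\varphi(t,X)\big]\,dy\,dt\\
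&=-\iint\rho\,T(a_t)\,\varphi\,dx\,dt.
\end{align*}
In other words, in the sense of distributions,
\begin{equation}\label{transport}
\partial_t(\rho\,Ta)+\Dv(\rho u\,Ta)=\rho\,T(a_t).
\end{equation}
We make three choices of $a$.
\begin{itemize}
\item The choice $a=1$ gives \eqref{mass}.
\item The choice $a=v_i$ is allowed because
$v_t=\Dv\Sigma(G,\nabla v)\in L^1_{\rm loc}(\R^+;B^{s-1})$. Together
with \eqref{stress}, it gives \eqref{mom}.
\item The choice $a=JM_{ik}$ is allowed because
$M_t=\nabla v\in L^1(\R^+;C_0)$. Since $J_t=J\tr(\nabla v\,M^{-1})$, it
gives, by \eqref{chain},
\begin{equation}\label{Fcons}
\partial_tF_{ik}+\Dv(F_{ik}u)=F_{ik}\Dv u+(\nabla u\,F)_{ik}.
\end{equation}
This is \eqref{def}, because $u(t)\in C^1$ and $F(t)\in H^1_{\rm loc}$
for almost every $t$.
\end{itemize}
Existence and \eqref{bound} are proved.

\subsection{Uniqueness}\label{uniq}

Now let $(\rho,u,F)$ be any solution of \eqref{sys}, \eqref{data} with
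$(\rho-1,u,F-I)\in\fB^{N/2}$. Let $n(t)$ be the norm $\|(F-I,u)\|$
computed on $[0,t]$ instead of $\R^+$. This function is continuous and
$n(0)\le\gamma$; we may assume $\Gamma\ge1$. It suffices to show that
the solution agrees with the one constructed above on every interval
$[0,t_1]$ with $n(t_1)\le2\Gamma\gamma$. Indeed, \eqref{bound} then
gives $n(t_1)\le\Gamma\gamma$, so that $n$ never reaches
$2\Gamma\gamma$. Lemma \ref{change}, Proposition \ref{linear} and
\eqref{contr} hold on $[0,t_1]$ with the same proofs and constants.

Since $u\in L^1(0,t_1;C^1_b)$, the problem $X_t=u(t,X)$, $X(0)=X_0$
defines $C^1$ diffeomorphisms $X(t)$, with inverses $Y(t)$. The matrix
$M=\nabla X$ and its determinant $J$ satisfy
\[
M_t=(\nabla u\circ X)M,\qquad J_t=(\Dv u\circ X)J.
\]
If $m\in C([0,t_1];L^1_{\rm loc})$ solves
$m_t+\Dv(mu)=g\in L^1_{\rm loc}$, then
\[
\partial_t(J\,m\circ X)=J\,g\circ X.
\]
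This is the usual formula along characteristics. It follows by testing
with $\varphi(t,Y(t,x))$ and using $Y_t+u\cdot\nabla Y=0$.

For $m=\rho$, this formula and \eqref{ref} give $J\,\rho\circ X=1$.
Applied to \eqref{Fcons}, it shows that $F\circ X$ solves the same
linear differential equation as $M$, so $F\circ X=M$ by \eqref{ref}.
Hence $\nabla Y=F^{-1}$, and for small $\gamma$ Lemma \ref{change}(b)
applies to $Y$. It shows that $z=(G,v):=(F-I,u)\circ X$ satisfies
$\|z\|\lesssim\gamma$ on $[0,t_1]$. In particular $X(t)$ is admissible,
\eqref{euler} and \eqref{stress} hold, and $G_t=\nabla v$. Finally, the
choice $m=\rho u_i$ gives $v_t=\Dv\Sigma(G,\nabla v)$. Thus
$z=\Theta(z)$ on $[0,t_1]$. By \eqref{contr}, for small $\gamma$, $z$ is
the restriction of the fixed point found above. As $z$ determines $X$,
and hence $(\rho,u,F)$, the proof of Theorem \ref{main} is complete.
\qed

\section{Appendix}

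It remains to justify \eqref{ref}. The two facts below are well known
for smooth fields, and we verify them at the regularity of Theorem
\ref{main}. Note that $F_0$ is bounded and continuous, and that
$\nabla F_0\in B^{s-1}\subset L^2_{\rm loc}$, so the usual product and
chain rules apply to it.

\begin{Lemma}\label{curl}
If $\|F_0-I\|_{B^s}$ is small enough and \eqref{ccurl} holds, then
$F_0^{-1}=\nabla Y_0$ for an admissible map $Y_0$. Its inverse $X_0$
satisfies $\nabla X_0=F_0\circ X_0$.
\end{Lemma}

\begin{proof}
Write $F=F_0$ and $Z=F^{-1}$. Differentiating $ZF=I$ gives
$F_{mj}\partial_lZ_{im}=-Z_{im}\partial_lF_{mj}$. Consequently,
\[
F_{lk}F_{mj}\big(\partial_lZ_{im}-\partial_mZ_{il}\big)
=-Z_{im}\big(F_{lk}\partial_lF_{mj}-F_{lj}\partial_lF_{mk}\big)=0
\]
by \eqref{ccurl}. As $F$ is invertible, each row of $Z$ is curl free on
$\R^N$. Since $Z$ is continuous, $Z=\nabla Y_0$ with $Y_0\in C^1$.
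Proposition \ref{basic}(iii) gives
$\|Z-I\|_{B^s}\lesssim\|F-I\|_{B^s}$, so $Y_0$ is admissible. The last
assertion is the formula for the derivative of an inverse map.
\end{proof}

\begin{Lemma}\label{div}
If in addition $\rho_0-1\in B^s$ and \eqref{cdiv} holds, then
$\rho_0\det F_0=1$.
\end{Lemma}

\begin{proof}
Let $(\mathbf e_k)$ be the standard basis of $\R^N$. Condition
\eqref{cdiv} says that each field $g=\rho_0F_0\mathbf e_k$ is divergence
free. For $\Phi=Y_0$ we have $J^{-1}Mg=(\rho_0\det F_0)\mathbf e_k$, so
\eqref{piola} gives $\partial_kT_{Y_0}(\rho_0\det F_0)=0$ for every $k$.
Hence $\rho_0\det F_0$ is constant. It tends to $1$ at infinity because
$B^s\subset C_0$.
\end{proof}

\end{document}
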